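\documentclass{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\im}{{\rm i}}
\newcommand{\cE}{{\cal E}}
\newcommand{\cR}{{\cal R}}
\newcommand{\cU}{{\cal U}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\begin{center}
{\Large\bf Supersymmetrizing the nonlinear\\[2mm] Pasti-Sorokin-Tonin actions}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}\noindent
A harmonic superspace action is constructed for the self-interacting tensor multiplet of $N=(1,0)$, $d=6$ supersymmetry. It extends Kozyrev's free action of Pasti-Sorokin-Tonin (PST) type by an arbitrary functional of the superfield strength and by one constraint on the PST superfield. The gauge symmetry that removes this superfield is found explicitly and is nonsingular, which is impossible for the unconstrained action. The equations of motion, fermions included, are shown to be locally gauge equivalent to a single superfield self-duality equation. The nonlinear chiral two-form theory with an arbitrary interaction function of the field strength is obtained as an exact truncation of an explicit superfield model. In the bosonic sector of these models no higher derivatives appear and the auxiliary fields remain algebraic.
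\end{abstract}

\section{Introduction}
The six-dimensional tensor multiplet interacts with itself in many of its applications. Born-Infeld couplings of its chiral two-form are part of the M5-brane action \cite{PS,M5}, and four-derivative couplings arise on the tensor branch of $N=(1,0)$ superconformal theories \cite{CDI}. To study such interactions systematically, one would like to have an off-shell superfield action to which they can be added.

The natural setting is harmonic superspace \cite{HS,d6HS}. The first tensor multiplet action written there propagates two multiplets \cite{Sok,BSS,BP}. An action for a single free multiplet was found by Kozyrev \cite{K}, who supersymmetrized Mkrtchyan's polynomial version \cite{Mk} of the Pasti-Sorokin-Tonin action \cite{PST}. A truncation of it, which gives up the PST symmetry, was later coupled to Yang-Mills fields \cite{K2}.

Much more is known about the two-form alone. Its self-interactions without derivatives of the field strength are parameterized by a function of one variable, and covariant actions exist for any such function \cite{AEM,F}. The authors of \cite{F} observe that the free action of \cite{K} is the only superfield Lagrangian available for this multiplet, and that the M5- and NS5-branes are the only supersymmetric self-interacting examples.

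The free theory also leaves some questions open. The superfield PST symmetry proposed in \cite{K} involves division by a Lagrange multiplier that vanishes on every solution. An alternative version, with two constraints on the PST superfield, is used in Appendix A of \cite{K} and in \cite{K2}, but no superfield PST symmetry is given for it. In both versions the degrees of freedom were counted only in the bosonic limit. It was asked in \cite{K} whether one constraint suffices and whether nonsingular transformations then exist.

The aim of the present work is to answer both questions affirmatively, and to do so for an arbitrary self-interaction. We find the gauge symmetries off shell and use them to reduce the complete equations of motion to one equation for the physical potential. We then give an explicit supersymmetric extension of each bosonic theory of \cite{AEM,F}. The analysis is classical and local in spacetime. As in any PST formulation, the auxiliary scalar is restricted to an open set of regular configurations, which is specified in Section 5.

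\section{The nonlinear Pasti-Sorokin-Tonin action}
We use the spinor conventions of \cite{K}. A vector is an antisymmetric matrix $a_{\alpha\beta}$, with $\alpha,\beta=1,\ldots,4$ and $a^{\alpha\beta}=\frac12\epsilon^{\alpha\beta\mu\nu}a_{\mu\nu}$. A two-form is a traceless matrix $B_\alpha{}^\beta$. The two chiral halves of $dB$ are $\partial_{(\alpha\gamma}B_{\beta)}{}^\gamma$ and $\partial^{(\alpha\gamma}B_\gamma{}^{\beta)}$, where brackets act on free indices only.

Up to normalization and a field redefinition, the action of Avetisyan, Evnin and Mkrtchyan \cite{AEM} is
\begin{align}
S_{bos}=\int d^6x\Big[&\partial^{(\alpha\gamma}B_\gamma{}^{\beta)}\big(\partial_{\alpha\delta}B_{\beta}{}^\delta-2\partial_{\alpha\delta}z\,R_{\beta}{}^\delta\big)\nonumber\\
&+\partial^{(\alpha\gamma}z\,R_\gamma{}^{\beta)}\,\partial_{\alpha\delta}z\,R_{\beta}{}^\delta+f(\det G)\Big],\label{bos}
\end{align}
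where $G_{\alpha\beta}=\partial_{(\alpha\gamma}B_{\beta)}{}^\gamma-\partial_{(\alpha\gamma}z\,R_{\beta)}{}^\gamma$. The determinant is the only independent Lorentz invariant of $G$. For $(\partial z)^2\neq0$ the scalar $z$ is pure gauge, and on shell so is the two-form $R$. In the gauge $R=0$ one is left with
\begin{equation}\label{sd}
2\,\partial^{(\alpha\gamma}B_\gamma{}^{\beta)}=-\frac{\partial f(\det G)}{\partial G_{\alpha\beta}} .
\end{equation}
This family includes the Born-Infeld theory \cite{PS} and, for $f\propto|\det G|^{1/2}$, the conformal theory of ModMax type \cite{BLST}. Its relation to other formulations is explained in \cite{F}.

The idea we take from \cite{AEM} is that the interaction should depend only on a chiral half of the gauge invariant combination $dB-dz\wedge R$.

\section{Harmonic superspace and tensor multiplets}
We work in the analytic basis and abbreviate $\theta^\alpha=\theta^{+\alpha}$, $\partial_\alpha=\partial/\partial\theta^{+\alpha}$ and $\Delta=\theta^\mu\theta^\nu\partial_{\mu\nu}$. The covariant derivatives are
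\begin{align}
D^+_\alpha&=\frac{\partial}{\partial\theta^{-\alpha}},& D^{++}&=\partial^{++}+\im\Delta+\theta^\alpha D^+_\alpha,\nonumber\\
D^-_\alpha&=-\partial_\alpha-2\im\theta^{-\beta}\partial_{\alpha\beta},& D^{--}&=\partial^{--}+\im\theta^{-\alpha}\theta^{-\beta}\partial_{\alpha\beta}+\theta^{-\alpha}\partial_\alpha .
\end{align}
The commutator $[D^{++},D^{--}]$ measures the harmonic charge, and $[D^{++},D^-_\alpha]=D^+_\alpha$. Analytic superfields are those independent of $\theta^-$. They are integrated with the measure $d\zeta=d^6x\,d^4\theta\,du$, where
\begin{equation}\label{thetas}
\theta^\mu\theta^\nu\theta^\lambda=\epsilon^{\beta\mu\nu\lambda}\theta^3_\beta,\qquad
\theta^\alpha\theta^3_\beta=-\delta^\alpha_\beta\,\theta^4,\qquad \int d^4\theta\,\theta^4=1 .
\end{equation}
A harmonic function of charge $q$ contains the isospins $j=|q|/2,\,|q|/2+1,\ldots$, on which
\begin{equation}\label{casimir}
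\partial^{--}\partial^{++}=j(j+1)-\frac q2\Big(\frac q2+1\Big),\qquad [\partial^{++},\partial^{--}]=q .
\end{equation}
The operators $\partial^{\pm\pm}$ are bijective on every isospin that is present both in their source and in their target. All harmonic kernels and cokernels below are read off from this rule.

The tensor multiplet is described by superfields of two kinds \cite{Sok}. We call an odd superfield $X^\alpha$ a \emph{potential} if $D^+_\beta X^\alpha=\delta_\beta^\alpha\,\tau_X$. Equivalently, $X^\alpha=v^\alpha+\theta^{-\alpha}\tau_X$ with unconstrained analytic $v^\alpha$ and $\tau_X$. We call an even superfield $\Psi$ a \emph{strength} if $D^+_\alpha D^+_\beta\Psi=0$. The pairing
\begin{equation}
\la\Psi,X\ra=D^+_\alpha\Psi\,X^\alpha+\Psi\,\tau_X
\end{equation}
is analytic and nondegenerate.

Following \cite{K}, but with a normalization smaller by a factor of four, we associate two strengths with a potential:
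\begin{align}
\Phi[X]&=D^{--}\tau_X-\tfrac12D^-_\alpha X^\alpha\nonumber\\
&=\partial^{--}\tau_X+\tfrac12\partial_\alpha v^\alpha+\theta^{-\beta}\big(\tfrac12\partial_\beta\tau_X-\im\partial_{\beta\alpha}v^\alpha\big),\label{Phi}\\
H[h,X]&=\Phi[hX]-h\Phi[X]=D^{--}h\,\tau_X-\tfrac12D^-_\alpha h\,X^\alpha .
\end{align}
Here $h$ is even and analytic. From \eqref{Phi} one finds
\begin{align}
\la\Phi[X],X'\ra+\la\Phi[X'],X\ra&=\partial^{--}(\tau\tau')+\tfrac12\partial_\alpha(v^\alpha\tau'+v'^\alpha\tau)+\im\partial_{\alpha\beta}(v^\alpha v'^\beta),\nonumber\\
\la H[h,X],X'\ra&=\partial^{--}h\,\tau\tau'+\tfrac12\partial_\alpha h\,(v^\alpha\tau'+v'^\alpha\tau)+\im\partial_{\alpha\beta}h\,v^\alpha v'^\beta .\label{Hexpl}
\end{align}
Writing $\simeq$ for equality up to total derivatives, we therefore have
\begin{equation}\label{sym}
\la\Phi[X],X'\ra\simeq-\la\Phi[X'],X\ra,\qquad \la H[h,X],X'\ra=\la H[h,X'],X\ra .
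\end{equation}
The commutation relations give
\begin{align}
D^{++}\Phi[X]&=\Phi[D^{++}X] &&\text{for $X$ of charge $+1$},\nonumber\\
D^{++}H[h,X]&=H[D^{++}h,X]+H[h,D^{++}X] &&\text{for neutral $h$}.\label{comm}
\end{align}

The strength of an off-shell abelian vector multiplet is, in this language, a potential $W$ of charge $+1$ with \cite{BP}
\begin{equation}\label{W}
\Phi[W]=0,\qquad D^{++}W=0 .
\end{equation}
Locally it is built from arbitrary fields $A_M$, $\lambda^{i\alpha}$ and $C^{(ij)}$. The free on-shell tensor multiplet is a potential of charge $+1$ with $D^{++}X=0$, taken modulo $X\to X+W$.

\section{Extending the free action}
Let $X$ and $Y$ be potentials of charge $+1$, containing $B$ and $R$, and let $Z$ be a neutral analytic superfield containing $z$. We put
\begin{equation}
T=D^{++}Z,\qquad P_{\alpha\beta}=\partial_{\alpha\beta}Z,\qquad \Psi=\Phi[X]-H[Z,Y].
\end{equation}
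The strength $\Psi$ is the analog of $G$ in \eqref{bos}. Let $U[\Psi]$ be any local super-Poincar\'e invariant functional. It defines a potential $J[\Psi]$ of charge $+3$ through $\delta U=\int d\zeta\,\la\delta\Psi,J\ra$. As a first candidate consider
\begin{align}
S_0=U[\Psi]-\int d\zeta\Big[&\tfrac12\la\Phi[X],D^{++}X\ra-\la H[Z,Y],D^{++}X\ra\nonumber\\
&+\tfrac12T\la H[Z,Y],Y\ra\Big].\label{S0}
\end{align}
For $U=0$ this is the action (5.1) of \cite{K}.

Introduce
\begin{equation}
\cE=D^{++}\Psi-\Phi[J],\qquad \cR=D^{++}X-TY-J .
\end{equation}
By \eqref{comm}, they satisfy an identity from which the interaction drops out:
\begin{equation}\label{id}
\cE-\Phi[\cR]=T\Phi[Y]-H[Z,D^{++}Y].
\end{equation}
With $\Lambda=\delta Z$, the general variation of \eqref{S0} is
\begin{equation}\label{var}
\delta S_0=\int d\zeta\Big[\la\cE,\delta X-\Lambda Y\ra+\big\la H[Z,\delta Y]-\Lambda\Phi[Y],\cR\big\ra\Big].
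\end{equation}
For $\Lambda=0$ this follows at once from \eqref{sym} and \eqref{comm}. It remains to check it for $\delta X=\Lambda Y$, $\delta Y=0$. Then $\delta\Psi=\Lambda\Phi[Y]$, which produces the term with $J$. In the variation of the bracket in \eqref{S0}, the terms containing $X$ add up to $\Lambda\la\Phi[Y],D^{++}X\ra$. The others are
\begin{gather}
-\la H[Z,Y],D^{++}(\Lambda Y)\ra+\tfrac12D^{++}\Lambda\,\la H[Z,Y],Y\ra+\tfrac12T\la H[\Lambda,Y],Y\ra\nonumber\\
\simeq\tfrac12\la H[\Lambda T,Y],Y\ra\simeq-\Lambda T\la\Phi[Y],Y\ra ,
\end{gather}
as required.

A PST symmetry would follow from \eqref{var} if $H[Z,\delta Y]=\Lambda\Phi[Y]$ could be solved for $\delta Y$. To see what prevents this, assume that $P$ is invertible and define
\begin{gather}
K^\alpha=\tfrac{\im}{2}(P^{-1})^{\alpha\beta}D^-_\beta Z=\theta^{-\alpha}-\xi^\alpha,\qquad \xi^\alpha=\tfrac{\im}{2}(P^{-1})^{\alpha\beta}\partial_\beta Z,\nonumber\\
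w=H[Z,K]=D^{--}Z+\im\,\frac{P^{\alpha\beta}D^-_\alpha Z\,D^-_\beta Z}{P_{\mu\nu}P^{\mu\nu}} .
\end{gather}
Here $K$ is a potential with $\tau_K=1$, and $w$ is the analytic superfield called $\widehat{D^{--}Z}$ in \cite{K}. The use of $Z$ to split a potential into analytic parts was also suggested there. A strength $\Xi$ is determined by the analytic superfields $D^+_\alpha\Xi$ and $\la\Xi,K\ra$, and for any potential $X$
\begin{equation}\label{split}
D^+_\beta H[Z,X]=-\im P_{\beta\alpha}(X^\alpha-K^\alpha\tau_X),\qquad \la H[Z,X],K\ra=w\,\tau_X .
\end{equation}
Inverting $H[Z,\cdot\,]$ thus requires division by the charged superfield $w$, as noticed in \cite{K}.

No other choice of transformations avoids this difficulty. Take $U=0$ and
\begin{equation}\label{counter}
Z=z(x),\qquad X=0,\qquad Y^\alpha=\theta^{-\alpha}y,\qquad y=y^{ij}u^+_iu^+_j\neq0 .
\end{equation}
Then $K=\theta^-$, $w=0$, $\Psi=0$ and $\cR=-TKy$. The equations for $X$ and $Y$ hold, and \eqref{var} reduces to $\int d\zeta\,\Lambda\,Ty\,\partial^{--}y$, which is not zero. Hence $S_0$ has no gauge symmetry that shifts $Z$ by an arbitrary analytic $\Lambda$ and is finite at \eqref{counter}. The same is true after adding the multiplier term (5.7) of \cite{K}, since that term is stationary when its two multipliers are on shell. The singularity met in \cite{K} is therefore unavoidable for that action.

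We accordingly impose $w=0$, one of the two constraints proposed in Appendix A of \cite{K}, with an analytic multiplier $\Omega$ of charge $+6$. The final action is
\begin{equation}\label{S}
S=S_0+\int d\zeta\;\Omega\,w .
\end{equation}
By \eqref{split}, the expression $w=\la H[Z,K],K\ra$ is stationary under analytic variations of $K$. Using \eqref{Hexpl} and \eqref{comm} we obtain
\begin{gather}
\delta w=\nabla\Lambda,\qquad D^{++}w=\nabla T,\label{dw}\\
\nabla h=\la H[h,K],K\ra=\big(\partial^{--}+\xi^\alpha\partial_\alpha+\im\,\xi^\alpha\xi^\beta\partial_{\alpha\beta}\big)h .\label{nabla}
\end{gather}

\section{Gauge symmetries}
Two families of symmetries leave $Z$ fixed. The first was found for the free action in \cite{K}:
\begin{equation}\label{g1}
\delta X=h(Z)\,W,\qquad \delta Y=h'(Z)\,W,
\end{equation}
where $h$ is a polynomial and $W$ satisfies \eqref{W}. It leaves $\Psi$ and $\cR$ unchanged. Since $H[Z,\delta Y]=\Phi[\delta X]$, equations \eqref{var} and \eqref{id} give
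\begin{equation}
\delta S=\int d\zeta\,\la\cE-\Phi[\cR],hW\ra=\int d\zeta\,\big\la D^{++}H[Z,hW]-\Phi[ThW],Y\big\ra .
\end{equation}
Both terms in the last bracket equal $H[hT,W]$, so $\delta S=0$. The second family has an arbitrary analytic parameter $y$ of charge $+2$:
\begin{equation}\label{g2}
\delta Y=Ky,\qquad \delta\Omega=-y\,\tau_\cR .
\end{equation}
Invariance follows from \eqref{var} and $H[Z,Ky]=wy$.

To describe the PST symmetry we first specify the allowed $Z$. Component fields take values in a Grassmann algebra with finitely many generators, and the body of a superfield is the part that contains none of them. We call $Z$ \emph{regular} if its body is sufficiently close, with finitely many derivatives, to a superfield $z(x)$ with $(\partial z)^2\neq0$. This is an open condition and places no restriction on the fermions. Closeness is used in \eqref{T2} and once in each Appendix.

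For regular $Z$, Appendix A provides analytic coordinates $(\tilde x,\vartheta,u)$ in which
\begin{equation}\label{flat}
\nabla=\partial^{--},\qquad d\zeta=b^2\,d\tilde\zeta,\qquad d\tilde\zeta=d^6\tilde x\,d^4\vartheta\,du .
\end{equation}
Here $b$ is invertible and $\tilde x-x$ is nilpotent. For $Z=z(x)$ these are the original coordinates and $b=1$. For any even analytic $y$,
\begin{equation}\label{half}
\la\Phi[Ky],K\ra=b^{-1}\nabla(by).
\end{equation}
Indeed, both sides define operators that are antisymmetric with respect to $d\zeta$, the left one by \eqref{sym}. Their difference is an antisymmetric multiplication operator and so vanishes.

Let $[h]=\int d^4\vartheta\,du\,h$, taken at fixed $\tilde x$. For $Z=z(x)$ one has $[T^2]=2\,\partial_{\mu\nu}z\,\partial^{\mu\nu}z$. Hence
\begin{equation}\label{T2}
[T^2]\ \text{ is invertible for regular } Z .
\end{equation}
Define
\begin{equation}\label{rho}
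r=b\,\tau_\cR,\qquad \rho=b\,\la\Phi[Y],K\ra=\nabla s+\rho_0(\tilde x).
\end{equation}
Here $\rho_0$ is the harmonic average of $\rho$ at $\vartheta=0$. It is the only part of a neutral analytic superfield that lies outside the image of $\partial^{--}$. We fix $s$ by omitting the isospin components in the kernel of $\partial^{--}$. Pairing \eqref{id} with $K$ gives
\begin{equation}\label{idK}
\la\cE-\Phi[\cR],K\ra=b^{-1}T\rho-w\,D^{++}\tau_Y .
\end{equation}

The gauge parameter is any analytic $\Lambda$ with $\nabla\Lambda=0$, that is,
\begin{equation}
\Lambda=\ell(\tilde x)+\vartheta^\alpha\ell^i_\alpha(\tilde x)\,u^-_i+\ldots+\vartheta^4\,\ell^{ijkl}(\tilde x)\,u^-_iu^-_ju^-_ku^-_l
\end{equation}
with arbitrary coefficient functions. By \eqref{dw}, these are all the variations of $Z$ that preserve the constraint. Put
\begin{equation}
m=\frac{[\Lambda(r+Ts)]}{[T^2]},\qquad n=mT-\Lambda s,\qquad Q=\tfrac12\Lambda s^2-m(r+2Ts),
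\end{equation}
and $\Xi=\Lambda\Phi[Y]+\Phi[Kn/b]$. The transformations are
\begin{align}
\delta Z&=\Lambda,& \delta Y^\alpha&=\im\,(P^{-1})^{\alpha\beta}D^+_\beta\Xi,\nonumber\\
\delta X&=\Lambda Y+\frac nb\,K,& \delta\Omega&=\frac nb\,D^{++}\tau_Y+D^{++}\big(b^{-2}Q\big).\label{g3}
\end{align}

Let us check the invariance. Since $\delta Y$ is analytic, \eqref{split} and \eqref{half} give
\begin{equation}\label{dPsi}
H[Z,\delta Y]=\Xi-\la\Xi,K\ra,\qquad b\,\la\Xi,K\ra=\Lambda\rho+\nabla n=\Lambda\rho_0+m\nabla T .
\end{equation}
Substituting this into \eqref{var} and using \eqref{sym} and \eqref{idK}, we find
\begin{align}
\delta S_0&=\int d\zeta\Big[\frac nb\,\la\cE-\Phi[\cR],K\ra-\la\Xi,K\ra\,\tau_\cR\Big]\nonumber\\
&=\int d\tilde\zeta\,\Big[nT(\nabla s+\rho_0)-(\Lambda\rho_0+m\nabla T)\,r\Big]-\int d\zeta\,\frac nb\,w\,D^{++}\tau_Y .
\end{align}
The terms with $\rho_0$ integrate to $\int d^6\tilde x\,\rho_0\big(m[T^2]-[\Lambda(r+Ts)]\big)=0$. As $\nabla m=\nabla\Lambda=0$, the rest of the bracket is
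\begin{equation}
(mT^2-\Lambda Ts)\nabla s-mr\,\nabla T\simeq Q\,\nabla T=Q\,D^{++}w .
\end{equation}
Thus $\delta S_0=-\int d\zeta\,w\,\delta\Omega$. Together with $\delta w=0$, this gives $\delta S=0$.

We conclude that \emph{for every $U$ the action \eqref{S} is invariant off shell under \eqref{g1}, \eqref{g2} and \eqref{g3}}. The only quantities inverted in \eqref{g3} are $P$, $b$ and $[T^2]$. They depend on $Z$ alone and are invertible for all regular $Z$, on or off shell. The transformations contain integrals over harmonics, but they are local in spacetime because $\tilde x-x$ is nilpotent. For $Z=z(x)$ and $\Lambda=\ell(x)$ they contain the familiar law $\delta z=\ell$, $\delta B=\ell R$.

\section{Equations of motion}
Varying \eqref{S} with respect to $X$, $Y$ and $\Omega$ gives
\begin{equation}\label{eom}
\cE=0,\qquad H[Z,\cR]=0,\qquad w=0 .
\end{equation}
We solve these equations for arbitrary regular $Z$, without fixing the PST symmetry and without dropping fermions.

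By \eqref{split}, the second equation means $\cR=Kr/b$. By \eqref{dw}, the third implies $\nabla T=0$. Then \eqref{idK} and \eqref{half} give $\nabla r+T\rho=0$, or
\begin{equation}
\nabla(r+Ts)=-T\rho_0 .
\end{equation}
Multiplying by $T$ and applying $[\,\cdot\,]$ yields $\rho_0[T^2]=0$, so $\rho_0=0$. Under \eqref{g3} one has $\delta\Psi=\la\Xi,K\ra$, and \eqref{dPsi} now shows that $\Psi$ is gauge invariant on shell.

At charge $+4$ the kernel of $\nabla$ consists of functions of $\tilde x$ multiplied by $\vartheta^4$. Both $r+Ts$ and $T^2$ belong to it, so $r+Ts=c(\tilde x)\,T^2$ by \eqref{T2}. Apply the finite transformation \eqref{g2} with $by=cT-s$. It changes $r$ to $r-Tby=0$ and $\rho$ to $\rho+\nabla(by)=0$. In this gauge, taking \eqref{id} into account,
\begin{gather}
\cR=0,\label{R0}\\
\la\Phi[Y],K\ra=0,\qquad H[Z,D^{++}Y]=T\,\Phi[Y].\label{Yeq}
\end{gather}
Equations \eqref{Yeq} are linear in $Y$ and do not involve $U$. In Appendix B we prove that their general local solution is
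\begin{equation}\label{Ysol}
Y=W_0+Z\,W_1+Z^2\,W_2 ,
\end{equation}
where the $W_l$ are vector multiplet strengths. Therefore $Y$ is removed by \eqref{g1}, which preserves \eqref{R0}.

The equation for $Z$ now reads $\int d\zeta\,\Omega\,\nabla\Lambda=0$ for all $\Lambda$. By \eqref{flat}, $\nabla$ maps neutral analytic superfields onto those of charge $-2$, so $\Omega=0$. Thus \emph{every solution with regular $Z$ is locally gauge equivalent to one with $Y=\Omega=0$ and}
\begin{equation}\label{main}
D^{++}X=J\big[\Phi[X]\big].
\end{equation}
Conversely, any solution of \eqref{main}, supplemented by $Y=\Omega=0$ and any regular $Z$ with $w=0$, is a stationary point of \eqref{S}.

On these solutions $s=r=m=n=0$. Hence \eqref{g3} moves $Z$ along any path of regular solutions of $w=0$ and leaves the other superfields fixed, so $Z$ is pure gauge. Two gauge equivalent solutions of \eqref{main} have the same $\Psi$ and $J$, so their difference satisfies \eqref{W}. The only gauge freedom left in $X$ is therefore $X\to X+W$.

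To see the field content of \eqref{main}, write $X=v+\theta^-\tau$ and $J=v_J+\theta^-\tau_J$:
\begin{equation}\label{comp}
(\partial^{++}+\im\Delta)v^\alpha+\theta^\alpha\tau=v_J^\alpha,\qquad (\partial^{++}+\im\Delta)\tau=\tau_J .
\end{equation}
For given $J$ these equations determine, order by order in $\theta$, all components except the zero modes of $\partial^{++}$,
\begin{align}
v^\alpha&=\lambda^{i\alpha}u^+_i+\theta^\beta\big(B_\beta{}^\alpha+\tfrac12\delta_\beta^\alpha\,\phi\big)+\ldots,\nonumber\\
\tau&=C^{ij}u^+_iu^+_j+\theta^\alpha\psi^i_\alpha u^+_i-\im\,\theta^\mu\theta^\nu a_{\mu\nu}+\ldots\label{modes}
\end{align}
The fields $\lambda$ and $C$ are removed by $W$. There are three solvability conditions: the singlet at order $\theta^3$ and the doublet at order $\theta^4$ in the first equation, and the singlet at order $\theta^4$ in the second. For $J=0$ they read
\begin{equation}\label{free}
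\partial^{\beta\gamma}B_\gamma{}^\alpha+\tfrac12\partial^{\beta\alpha}\phi-a^{\beta\alpha}=0,\qquad
\partial^{\alpha\beta}\psi^i_\beta=0,\qquad \partial_{\mu\nu}a^{\mu\nu}=0 .
\end{equation}
For the fermion, one first finds the terms $-\theta^\alpha\theta^\beta\psi^-_\beta$ in $v^\alpha$ and $-\im\Delta\theta^\beta\psi^-_\beta$ in $\tau$. They contribute $4\im\,\theta^4\partial^{\alpha\beta}\psi^-_\beta$ to the first equation of \eqref{comp}.

After eliminating $a$, the conditions \eqref{free} are the self-duality, Weyl and Klein-Gordon equations of exactly one tensor multiplet. For $J\neq0$ they acquire sources. Each is locally solvable for any source, since it reduces to a wave equation; for the two-form take $B_\gamma{}^\beta=\partial_{\gamma\delta}E^{\delta\beta}$ with symmetric $E$. Consequently, if $U$ is multiplied by a formal coupling constant, every free solution extends locally to all orders, and the freedom at each order is again a free solution. In perturbation theory the interaction neither adds nor removes degrees of freedom.

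\section{Self-interactions and the bosonic limit}
It remains to choose $U$ so that \eqref{sd} is reproduced. For an odd spinor put $(\chi)^4=-\frac1{24}\epsilon^{\alpha\beta\mu\nu}\chi_\alpha\chi_\beta\chi_\mu\chi_\nu$, and let ${\cal G}_{\alpha\beta}=D^-_{(\alpha}D^+_{\beta)}\Psi$. For a constant $\kappa$ and a function $g$ we take
\begin{equation}\label{U}
U=\int d\zeta\,(D^+\Psi)^4\Big\{\kappa+(D^+)^4\Big[(D^-\Psi)^4\,g(\det{\cal G})\Big]\Big\}.
\end{equation}
The integrand is analytic and has charge $+4$. The first term is an off-shell version of the quartic four-derivative deformation of the free multiplet \cite{CDI}. The second multiplies an arbitrary function by a maximal product of fermions, a device familiar from four-dimensional nonlinear electrodynamics \cite{DP}.

Set the fermions to zero and write
\begin{equation}
\Psi=\phi-\im\,\theta^{-\alpha}\theta^\beta\,(G_{\alpha\beta}+V_{\alpha\beta})+\ldots,
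\end{equation}
with $G$ symmetric and $V$ antisymmetric. The omitted terms are at least quadratic in $\theta^+$, and all fields may depend on harmonics. Then $(D^+\Psi)^4=\theta^4\det(G+V)$, so the brace in \eqref{U} is needed only at $\theta^+=0$. There $D^-_\alpha\Psi=-\im\,\theta^{-\beta}(G-V+2\partial\phi)_{\alpha\beta}$. Hence $U=\int d^6x\,du\;\cU$ with
\begin{equation}\label{Ubos}
\cU=\det(G+V)\,\Big[\kappa+\det(G-V+2\partial\phi)\,g(\det G)\Big].
\end{equation}
No other component of $\Psi$ enters. Denoting partial derivatives of $\cU$ by subscripts, we obtain
\begin{equation}
v_J^\alpha=-\im\,\theta^3_\beta\big(\cU_G^{\alpha\beta}+\cU_V^{\alpha\beta}\big),\qquad
\tau_J=-\theta^4\,\partial_{\mu\nu}\,\cU_{\partial\phi}^{\mu\nu}.
\end{equation}

These sources appear only at the highest bosonic orders of \eqref{comp}. In the gauge $C^{ij}=0$, the lower components of $X$ therefore consist of the zero modes \eqref{modes}. By \eqref{Phi}, the two definitions of $\phi$ agree and
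\begin{equation}\label{GV}
G_{\alpha\beta}=\partial_{(\alpha\gamma}B_{\beta)}{}^\gamma,\qquad V_{\alpha\beta}=a_{\alpha\beta}+k_{\alpha\beta}+\tfrac12\partial_{\alpha\beta}\phi,\qquad k_{\alpha\beta}=\partial_{[\alpha\gamma}B_{\beta]}{}^\gamma .
\end{equation}
In particular, the sources do not depend on harmonics. The two remaining components of $X$ have charge $-2$, and $\partial^{++}$ maps them to harmonic constants, so they vanish. What is left of \eqref{comp} is
\begin{equation}
2\partial^{\beta\gamma}B_\gamma{}^\alpha+\partial^{\beta\alpha}\phi-2a^{\beta\alpha}=-\cU_G^{\alpha\beta}-\cU_V^{\alpha\beta},\qquad
\partial_{\mu\nu}\big(2a^{\mu\nu}-\cU^{\mu\nu}_{\partial\phi}\big)=0 .
\end{equation}
Since $B$ is traceless, $k^{\alpha\beta}=-\partial^{[\alpha\gamma}B_\gamma{}^{\beta]}$ and $\partial_{\alpha\beta}k^{\alpha\beta}=0$. Trading $a$ for $V$ by \eqref{GV}, we arrive at the complete bosonic equations:
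\begin{align}
&2\,\partial^{(\alpha\gamma}B_\gamma{}^{\beta)}=-\cU_G^{\alpha\beta},\label{b1}\\
&2\,(V^{\alpha\beta}-\partial^{\alpha\beta}\phi)=-\cU_V^{\alpha\beta},\label{b2}\\
&\partial_{\mu\nu}\big(2V^{\mu\nu}-\partial^{\mu\nu}\phi-\cU^{\mu\nu}_{\partial\phi}\big)=0 .\label{b3}
\end{align}
They are exact in $\kappa$ and $g$. Equation \eqref{b2} is algebraic in $V$. For smooth $g$ and weak fields it determines $V$ by the implicit function theorem, because $\cU$ is at least quartic. One is then left with a first order equation for $B$ and a second order equation for $\phi$.

Transposing the matrices in \eqref{Ubos} shows that $\cU$ is even under $(V,\phi)\to(-V,-\phi)$. Hence $V=0$, $\phi=\text{const}$ solves \eqref{b2} and \eqref{b3} for every $B$. Equation \eqref{b1} then becomes \eqref{sd} with
\begin{equation}\label{fg}
f(I)=\kappa\,I+I^2g(I).
\end{equation}
By Taylor's theorem, any smooth $f$ has this form with smooth $g$, up to an irrelevant constant. Therefore \emph{every theory \eqref{bos} with smooth $f$ is an exact consistent truncation of a manifestly $N=(1,0)$ supersymmetric theory \eqref{S}, \eqref{U}}. If $f$ is smooth only for $I\neq0$, the same holds on the domain $\det G\neq0$. The theory of ModMax type corresponds to $\kappa=0$, $g\propto|I|^{-3/2}$.

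\section{Conclusion}
We have constructed an off-shell, Lorentz covariant superfield action \eqref{S} for one $N=(1,0)$, $d=6$ tensor multiplet with an arbitrary self-interaction. The single constraint $w=0$ makes the PST superfield pure gauge, by the nonsingular transformations \eqref{g3}. The equations of motion, with all fermions, reduce locally to \eqref{main}. The choice \eqref{U} supersymmetrizes the whole family \eqref{bos} and introduces neither higher derivatives nor propagating auxiliary fields in the bosonic sector.

Several questions remain. The fermionic terms of \eqref{U} contain higher derivatives, and in their presence we have counted degrees of freedom only in perturbation theory. The extension of a given $f$ is not unique, since $g$ may also depend on $V$ and $\partial\phi$. We have not determined which $U$, if any, has the hidden symmetries of a five-brane or is superconformal. The coupling to supergravity and the global aspects of the PST symmetry are also left open.

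\appendix
\section{Adapted coordinates}
Assign weight $1$ to $\theta^+$ and weight $2$ to each generator of the Grassmann algebra. The operator \eqref{nabla} is the sum of terms that raise the weight and of
\begin{equation}
\nabla_0=\partial^{--}+\theta^\beta\,\Gamma_\beta{}^\alpha\,\partial_\alpha ,
\end{equation}
where $\theta^\beta\Gamma_\beta{}^\alpha$ is the linear term in the body of $\xi^\alpha$. The matrix $\Gamma(x,u)$ vanishes for $Z=z(x)$ and is small for regular $Z$.

As a map from charge $0$ to charge $-2$, $\partial^{--}$ has a right inverse that is bounded in the Sobolev norms on the sphere. For small $\Gamma$ the equation ${\cal A}=1-(\partial^{--})^{-1}(\Gamma{\cal A})$ is solved by a convergent Neumann series. The matrix ${\cal A}$ is close to the identity, and it is smooth by ellipticity. The operator $\nabla_0$ annihilates $x$ and $\theta^\beta{\cal A}_\beta{}^\alpha$, so in these coordinates it equals $\partial^{--}$.

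It follows that $\nabla_0$ maps analytic superfields of charge $q\leq1$ onto those of charge $q-2$, at each weight. The coordinates $x$ and $\theta{\cal A}$ have charges $0$ and $1$. We can therefore correct them, weight by weight, until they are annihilated by $\nabla$. The process terminates because the weight is bounded. The corrections are nilpotent and of higher weight, so the resulting $\tilde x$ and $\vartheta$ are coordinates. The weight zero part of the Berezinian is close to $1$, and we take for $b$ the corresponding square root. This proves \eqref{flat}.

\section{The auxiliary potential}
Let $Z$ be regular with $w=0$, and let ${\cal N}$ be the space of potentials of charge $+1$ that solve \eqref{Yeq}. By \eqref{W} and \eqref{split}, ${\cal N}$ contains all $h(Z)W$. We show that locally every $\chi\in{\cal N}$ has the form \eqref{Ysol}.

It suffices to treat $Z$ equal to its body. Indeed, the part of $\chi$ of lowest degree in the Grassmann generators solves the equations for the body of $Z$. Subtracting the corresponding combination \eqref{Ysol}, built with the full $Z$, raises that degree, and we iterate. So let
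\begin{equation}
Z=z+\theta^\mu\theta^\nu d_{\mu\nu}+\theta^4L,\qquad p_{\mu\nu}=\partial_{\mu\nu}z .
\end{equation}
Here $w=0$ implies that $z$ does not depend on harmonics. We call the total degree in $\theta^\pm$ the \emph{level}. It runs from $0$ to $5$, and even and odd levels decouple. We will remove the lowest level of $\chi$ by subtracting terms of the form \eqref{Ysol}.

\subsection{Leading terms}
Let $v+\theta^-\tau$ be the part of $\chi$ of lowest level $k$, so that $\tau$ has degree $N=k-1$. In \eqref{Yeq}, spacetime derivatives of $\chi$ come with two additional powers of $\theta$. At each $x$ the leading term therefore solves a linear system on the sphere. This system is elliptic, because its derivative part is triangular, with $\partial^{--}\tau$ and $\partial^{++}v$ on the diagonal. Its coefficients depend continuously on $p$, $d$ and $\partial^{++}d$.

For $d=0$, using \eqref{Phi} and \eqref{split}, the system is
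\begin{equation}\label{lead}
\partial^{--}\tau+\tfrac12\partial_\alpha v^\alpha=0,\qquad
\partial^{++}v^\alpha+\theta^\alpha\tau+\tfrac12\,e\,(p^{-1})^{\alpha\beta}\partial_\beta\tau=0,
\end{equation}
where $e=\theta^\mu\theta^\nu p_{\mu\nu}$. Put $\bar e=(p^{-1})^{\alpha\beta}\partial_\alpha\partial_\beta$, so that $[\bar e,e]=8-4N$ in degree $N$. Applying $\partial_\alpha$ to the second equation and using the first gives $2\partial^{++}\partial^{--}\tau=(4-2N)\tau+\frac12e\bar e\,\tau$. The coefficients of $\tau$ have charge $2-N$, so
\begin{equation}
\partial^{--}\partial^{++}\tau=\tfrac14\,e\bar e\,\tau .
\end{equation}
The operator $\frac14e\bar e$ vanishes for $N=0,1$. For $N=2$ it equals $2$ on $e$ and $0$ on the five vectors orthogonal to $p$. It equals $1$ for $N=3$ and $2$ for $N=4$. By \eqref{casimir}, this fixes the isospin of $\tau$ in each case.

The second equation of \eqref{lead} determines $v$ up to zero modes of $\partial^{++}$. These exist only for $k=0$, where they form a doublet of spinors, and for $k=1$, where the first equation leaves a traceless matrix. We obtain the following bounds on the number of solutions:
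\begin{equation}\label{table}
\begin{array}{l|cccccc}
\text{level }k&0&1&2&3&4&5\\ \hline
\text{isospin of }\tau&-&1&1/2&1\text{ or }0&1/2&1\\
\text{dimension at most}&8&3+15&8&3+5&8&3
\end{array}
\end{equation}
The kernel of an elliptic operator on the sphere cannot grow under a small perturbation. Hence these bounds hold for all regular $Z$.

\subsection{Leading terms of gauge transformations}
A vector multiplet strength begins with
\begin{equation}\label{Wlow}
W^\alpha=\lambda^{+\alpha}+\theta^\beta F_\beta{}^\alpha+\theta^{-\alpha}C^{++}-\theta^\alpha C^{+-}+\ldots,\qquad F=dA,
\end{equation}
where the signs denote contraction with harmonics. Equations \eqref{W} imply $\partial_\beta\tau_W=2\im\,\partial_{\beta\alpha}v_W^\alpha$ and $(\partial^{++}+\im\Delta)\tau_W=0$. They give
\begin{align}
\tau_W={}&C^{++}+2\im\,\theta^\beta\partial_{\beta\alpha}\lambda^{+\alpha}+\im\,\theta^\beta\theta^\gamma\partial_{\beta\alpha}F_\gamma{}^\alpha-\im\Delta C^{+-}\nonumber\\
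&+2\Delta\,\theta^\beta\partial_{\beta\alpha}\lambda^{-\alpha}-\tfrac12\Delta^2C^{--}.\label{tauW}
\end{align}
Let $\varphi$ be one of $\lambda$, $C$, $A$, and let $W[\varphi]$ be the strength built from it. Consider
\begin{equation}
\chi_1=ZW[\varphi]-W[z\varphi],\qquad \chi_2=Z^2W[\varphi]-2ZW[z\varphi]+W[z^2\varphi].
\end{equation}
In $W[\varphi]$ each derivative raises the level by two, and $Z-z$ starts at level two. Thus $\chi_l$ starts at the level at which $W[\varphi]$ has $l$ derivatives, and its leading term is algebraic in $\varphi$ and continuous in $d$. For $d=0$ it is, up to a nonzero factor, the $l$-derivative term of $W[\varphi]$ with $\partial$ replaced by $p$. By \eqref{tauW}, the resulting $\tau$ are proportional to
\begin{align}
k=2:&\quad \theta^\beta p_{\beta\alpha}\lambda^{+\alpha},&
k=3:&\quad eC^{+-}\ \text{ and }\ \theta^\mu\theta^\nu\big(p^2A-p\,(p\cdot A)\big)_{\mu\nu},\nonumber\\
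k=4:&\quad e\,\theta^\beta p_{\beta\alpha}\lambda^{-\alpha},&
k=5:&\quad e^2C^{--}.
\end{align}
Since $p^2\neq0$, these span spaces of dimensions $8$, $3+5$, $8$ and $3$. For $A$ orthogonal to $p$ the maps from parameters to leading terms are injective, and they remain so for small $d$. They saturate \eqref{table}. Hence any leading term with $k\geq2$ can be removed, with parameters that are smooth in $x$.

At a given point, the terms \eqref{Wlow} saturate \eqref{table} for $k=0$ and $k=1$. The parts containing $\lambda$ and $C$ are removed by $W$ itself. The only case left is a leading term $\theta^\beta B_\beta{}^\alpha$ with a harmonic-independent two-form $B(x)$.

\subsection{The two-form}
By the first equation of \eqref{Yeq} and by \eqref{split}, there is a potential $\eta$ with $\Phi[\chi]=H[Z,\eta]$. The second equation then gives $H[Z,D^{++}\chi-T\eta]=0$. So $(X,Y)=(\chi,\eta)$ solves \eqref{eom} with $U=0$ and $\Psi=0$. The argument that led to \eqref{R0} and \eqref{Yeq} did not use \eqref{Ysol}. It allows us to choose $\eta$ so that
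\begin{equation}\label{pair}
\Phi[\chi]=H[Z,\eta],\qquad D^{++}\chi=T\eta,\qquad \eta\in{\cal N}.
\end{equation}
By the previous subsection, the level one part of $\eta$ has the form shown in \eqref{Wlow}, with a harmonic-independent two-form $R$ in place of $F$.

Take the symmetric part of the coefficient of $\theta^{-\alpha}\theta^\beta$ in the first equation of \eqref{pair}. In the second, take the symmetric part of the coefficient of $\theta^3_\beta$ and average it over harmonics. The scalar and vector components contribute only to the antisymmetric parts. The term with $\partial^{++}d$ in $T=\theta^\mu\theta^\nu(\im p+\partial^{++}d)_{\mu\nu}+\ldots$ multiplies $R$ and averages to zero. We obtain
\begin{equation}
\partial_{(\alpha\gamma}B_{\beta)}{}^\gamma=p_{(\alpha\gamma}R_{\beta)}{}^\gamma,\qquad
\partial^{(\alpha\gamma}B_\gamma{}^{\beta)}=p^{(\alpha\gamma}R_\gamma{}^{\beta)},
\end{equation}
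that is, $dB=dz\wedge R$.

Thus $B$ is closed on the surfaces $z=\text{const}$. The Poincar\'e lemma with $z$ as a parameter gives locally $B=dA+dz\wedge A'=d(A+zA')-z\,dA'$. This is the leading term of $W[A+zA']-ZW[A']$. Every possible leading term can therefore be removed, and after finitely many steps nothing is left. This proves \eqref{Ysol}.

\end{document}
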